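\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}

\title{\large \bf Lazy lookups: reversible circuits with asymptotically minimum size and depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the exact asymptotics of the Shannon function of reversible circuits.
We prove that every even permutation of $\{0,1\}^n$ is computed, without ancillas, by a circuit of
NOT, CNOT and Toffoli gates of size $(\frac12+o(1))n2^n/\log_2 n$ and depth $(\frac32+o(1))2^n/\log_2 n$.
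Almost all even permutations need this size and this depth, so both constants are optimal.
The constant for the size was previously known to lie between $1/3$ and $48$.
We also determine the asymptotic size for every number of ancillas, the asymptotic depth for
circuits with up to $2^n/n^8$ wires, and the corresponding constants for gates with any fixed
number $k\ge 2$ of controls.
\end{abstract}

\section{Introduction}

A reversible circuit applies a sequence of invertible gates to a fixed set of wires, each carrying one bit.
Such circuits model computation that erases no information, and they are the form in which classical
subroutines enter quantum algorithms. One would like them to have few gates, small depth and few extra wires.

Fix an integer $k\ge 2$. A {\em gate} has one target wire and at most $k$ other wires, called controls.
It adds the product of the controls to the target, modulo $2$. The standard case is $k=2$, where the gates are
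NOT, CNOT and Toffoli. A circuit on $N=n+q$ wires {\em computes} a permutation $\pi$ of $\{0,1\}^n$ with
$q$ {\em ancillas} if it maps $(x,0^q)$ to $(\pi(x),0^q)$ for all $x$. Its {\em size} is the number of gates.
A {\em layer} is a set of gates on pairwise disjoint sets of wires, and the {\em depth} is the least number of
successive layers into which the circuit can be arranged. If $q=0$ and $n\ge k+2$, then each gate is an even
permutation, so only even permutations can be computed. The {\em Shannon functions} $L_k(n,q)$ and $D_k(n,q)$
are the least size and the least depth that suffice for every permutation (every even permutation if $q=0$).
All logarithms are to base $2$.

For ordinary Boolean circuits, Lupanov \cite{Lup} found the exact asymptotics of the worst-case size in 1958.
For reversible circuits, Shende, Prasad, Markov and Hayes \cite{SPMH} proved that $L_2(n,0)$ is
$\Omega(n2^n/\log n)$ and $O(n2^n)$. The order of magnitude was settled by Zakablukov \cite{Zak1}, who showed that
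$$
\Big(\frac13-o(1)\Big)\frac{n2^n}{\log n}\ \le\ L_2(n,0)\ \le\ (48+o(1))\frac{n2^n}{\log n};
$$
see also \cite{Mas,WL}. These are the best constants we know of. He also proved
$D_2(n,0)\ge(\frac13-o(1))2^n/\log n$, and we know of no earlier upper bound of this order.
With ancillas, in a model that allows garbage outputs and non-bijective maps, he obtained the lower bound
$(n-2)2^n/(3\log N)-n/3$ on the size \cite{Zak2}, and the upper bound $(1+o(1))2^n$ when about $n2^{n-o(n)}$
ancillas are available \cite{Zak3}. Intermediate numbers of ancillas are treated in \cite{Zak4}, and related
trade-offs for Boolean oracles in \cite{NZ}.

This leaves open the analogue of Lupanov's theorem. Is there an asymptotic constant, and what is it?

We answer this question for both size and depth. Without ancillas,
$$
L_2(n,0)=\Big(\frac12+o(1)\Big)\frac{n2^n}{\log n},\qquad
D_2(n,0)=\Big(\frac32+o(1)\Big)\frac{2^n}{\log n}.
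$$
More generally, as $n\to\infty$,
$$
L_k(n,q)\sim\frac{n2^n}{k\min\{\log N,n\}},\qquad
D_k(n,q)\sim\frac{k+1}{k}\cdot\frac{n2^n}{N\log N}.
$$
The first formula holds uniformly for all $q\ge 0$. The second holds uniformly for $N\le 2^n/n^{3k+2}$,
and in this range a single circuit attains both bounds.

Our starting point is Zhu's proof \cite{Zhu} that the $n$-dimensional Z-cube has diameter $(1+o(1))n/\log n$.
He cuts a string into blocks of $\log n-O(\log\log n)$ bits. All patterns of this length are displayed by one walk,
whose cost is negligible because it is shared by all the blocks. Each block is then corrected by a single move, which adds
the right pattern. This matches the counting bound, including its constant.
Our problem is of the same kind, since $L_k(n,0)$ and $D_k(n,0)$ are diameters of Cayley graphs of the
alternating group on $2^n$ points. We display the patterns on wires. In this form, sharing patterns is also the
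basis of Lupanov's method.

Two difficulties arise when there are no ancillas. First, a pattern has to be written on top of the data
that a wire already carries, so every gate that uses it makes an error. The usual way to cancel such errors
\cite{Bar} repeats the gates and loses a constant factor. We let one gate correct about $k\log N$ entries of a table
by multiplying $k$ patterns that depend on {\em disjoint} sets of variables. All the errors then lie in a small
linear space, and their sum can be removed cheaply. Second, restoring the work wires after each table lookup would
double the cost. Our lookups are lazy: they leave input wires altered, and later lookups compensate for this.

Three further ingredients are known. These are the Bene\v{s} decomposition of a permutation \cite{Ben,DV}, the
reading of a table through a selection tree on borrowed wires \cite{LKS}, and, for the lower bound, counting circuits
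up to reordering of their gates. Christofides \cite{Chr} used the last idea to find the sharp constant for row
reduction over finite fields.

Section 2 constructs the lookup circuit for functions of $O(\log N)$ variables. Section 3 uses it to compute
arbitrary permutations, and proves the matching lower bounds. Section 4 contains some remarks and open questions.

\section{The lookup circuit}

Throughout, constants in $O(\cdot)$ depend only on $k$, and $n$ and $N$ are large in terms of $k$.
Circuits have $N$ wires, and
$$\lambda=\log N,\qquad \eps=\frac{\log\lambda}{\lambda}.$$
Sums of bits are taken modulo $2$. We write $[m]=\{1,\dots,m\}$, and $\ind(E)$ for the indicator of a condition $E$.
A circuit {\em adds} a function $g$ to a wire $y$ if it replaces $y$ by $y+g$ and returns all other wires to their
initial values. Adding functions to several wires is defined in the same way.
Unless stated otherwise, all initial values are arbitrary.

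\begin{definition}
A {\em round} is a layer with at most $N/(k+1)$ gates.
\end{definition}

A circuit with $T$ rounds has depth at most $T$ and size at most $TN/(k+1)$, so it suffices to count rounds.
Any layer can be split into $O(1)$ rounds.

\begin{obs}\label{basic}
Let $g$ be a product of $r\le N-2$ literals, that is, values of wires or their negations.
\begin{enumerate}
\item[(a)] One can add $g$ to any wire not occurring in $g$ with $O(r+1)$ gates.
\item[(b)] One can add $g$ to every wire of a set $S$, none of which occurs in $g$, in $O(r+\lambda)$ rounds.
\end{enumerate}
\end{obs}

Part (a) is the simulation of a multiply controlled NOT by Toffoli gates with one borrowed wire
\cite[Lemmas 7.2 and 7.3]{Bar}. For (b), let $C$ be a doubling tree of CNOT gates on $S$. It has depth
$\lceil\log|S|\rceil$, and it is a linear map taking $(1,0,\dots,0)$ to $(1,\dots,1)$.
Apply $C^{-1}$, add $g$ to the first wire of $S$, and apply $C$.

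The first lemma provides a small stock of patterns from which any table can be assembled, using about one product
for every $ks$ entries.

\begin{lem}\label{patterns}
Let $m,s$ be positive integers with $ks\le m$. There are an integer $H\le (m+2ks)^k/(ks)$ and sets
$\cA_1,\dots,\cA_k$ of functions $[m]\to\{0,1\}$, each of size at most $m2^{s+1}$, such that every
$F:[m]^k\to\{0,1\}$ is a sum of $H$ products
$$a_1(v_1)a_2(v_2)\cdots a_k(v_k),\qquad a_j\in\cA_j.$$
\end{lem}

\begin{proof}
Put $M=ks$ and $O_j=\{(j-1)s+1,\dots,js\}$, so that $O_1,\dots,O_k$ partition $[M]$.
For $v\in\mathbb{Z}^k$ write $\Sigma(v)=v_1+\dots+v_k$, and let $e_1,\dots,e_k$ be the unit vectors. Let
$$\Lambda=\{p\in\{1-M,\dots,m\}^k:\ M \text{ divides } \Sigma(p)\},\qquad H=|\Lambda|.$$
Then $H\le(m+M)^{k-1}\lceil (m+M)/M\rceil\le (m+2M)^k/M$. Every $v\in[m]^k$ has a unique expression
\begin{equation}\label{owner}
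v=p+oe_j,\qquad p\in\Lambda,\quad j\in[k],\quad o\in O_j .
\end{equation}
Indeed, the congruence $o\equiv\Sigma(v)\pmod M$ determines $o$, and then $j$ and $p$.

Take an unknown bit $c(v)$ for each $v\in[m]^k$, and put $c(v)=0$ for all other $v\in\mathbb{Z}^k$.
For $p\in\Lambda$ and $j\in[k]$, define $a_{p,j}:[m]\to\{0,1\}$ by
$$
a_{p,j}(i)=\begin{cases}
1, & \text{if } i=p_j,\\
c(p+(i-p_j)e_j), & \text{if } i-p_j\in O_j,\\
0, & \text{otherwise.}
\end{cases}
$$
For fixed $j$, this function is specified by $p_j$ and $s$ bits. Let $\cA_j$ be the set of all functions that can
be specified in this way. Then $|\cA_j|\le(m+M)2^s\le m2^{s+1}$.

For $v\in[m]^k$, consider
$$G(v)=\sum_{p\in\Lambda}\ \prod_{j=1}^k a_{p,j}(v_j).$$
The term of $p$ vanishes unless $v_j-p_j\in\{0\}\cup O_j$ for all $j$. When this condition holds, the term equals
$$\prod_{j\in J}c(p+(v_j-p_j)e_j),\qquad\text{where } J=\{j: v_j\ne p_j\}.$$
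If $J$ is empty, the term is the constant $1$. By (\ref{owner}), the case $|J|=1$ occurs for exactly one $p$, and
the term is then $c(v)$. If $|J|\ge2$, each argument of $c$ has coordinate sum less than $\Sigma(v)$, since all the
differences $v_j-p_j$ with $j\in J$ are positive. Hence $G(v)+c(v)$ depends only on the bits $c(u)$ with
$\Sigma(u)<\Sigma(v)$. Choosing the bits $c(v)$ in increasing order of $\Sigma(v)$, we can make $G=F$.
\end{proof}

We call the members of $\cA_j$ {\em patterns}. From now on $m$ is the power of $2$ with $\lambda^3\le m<2\lambda^3$, and
$$
s=\lfloor\lambda-(3k+6)\log\lambda\rfloor,\qquad
K=\Big\lfloor\frac{N}{k+1}-\frac{N}{\lambda}\Big\rfloor .
$$
With these values, Lemma \ref{patterns} gives
\begin{equation}\label{param}
H\le(1+O(\eps))\frac{m^k}{k\lambda},\qquad
|\cA_j|\,H\le 2^{s+1}m^{k+1}\le\frac{2^{k+2}N}{\lambda^3}\le\frac{N}{\lambda^2}.
\end{equation}

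\begin{definition}\label{layout}
A {\em layout} divides the wires into $r$ address wires, an output wire $y$, store wires $t_1,\dots,t_K$, and
the {\em pool}, which consists of all remaining wires. The address is written as $(x,z)$, where
$x=(x_1,\dots,x_k)$ and each $x_j$ has $\rho$ bits. We require
$$k\rho+\log(\lambda N)\le r\le (k+2)^2\lambda .$$
There are two kinds of layouts.
\begin{itemize}
\item In a {\em dirty} layout, $\rho=\lceil(k+2)\lambda\rceil$, and all initial values are arbitrary.
\item In a {\em clean} layout, $\rho=\log m$, and circuits need only work when the pool is initially zero.
\end{itemize}
\end{definition}

Since $r+1\le N/\lambda$ and $N\ge(k+1)(K+N/\lambda)$, the pool has at least $k(K+N/\lambda)$ wires.

\begin{lem}\label{table}
In either kind of layout, and for any Boolean functions $f_1(x),\dots,f_K(x)$, one can add $f_i(x)$ to $t_i$ for all
$i\in[K]$ in at most $(1+O(\eps))2^{k\rho}/(k\lambda)$ rounds.
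\end{lem}

\begin{proof}
Cut the range of each $x_j$ into intervals of $m$ values. This cuts the range of $x$ into $(2^\rho/m)^k$ boxes,
which we treat one after another. Fix a box $I_1\times\dots\times I_k$. Regard the patterns in $\cA_j$ as functions of
$x_j$, by identifying $I_j$ with $[m]$ and extending by zero. By Lemma \ref{patterns}, the function that equals $f_i$ on
the box and zero elsewhere is a sum of $H$ products $a_1(x_1)\cdots a_k(x_k)$ of patterns. Index these products by
$\mathbb{Z}_H$.

We first schedule the products. Choose $\theta_1,\dots,\theta_K\in\mathbb{Z}_H$ independently and uniformly.
At time $h\in\mathbb{Z}_H$, the wire $t_i$ is to receive its product number $h+\theta_i$.
For $a\in\cA_j$, let $X_{j,a,h}$ be the number of products scheduled at time $h$ whose $j$th factor is $a$.
This is a sum of independent indicators. Its mean $E_{j,a}$ does not depend on $h$, its variance is at most
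$E_{j,a}$, and $\sum_{a\in\cA_j}E_{j,a}=K$. Put $W_{j,a}=\max_h X_{j,a,h}$. Then
$$
\mathbb{E}\,W_{j,a}\le E_{j,a}+\Big(\sum_h \operatorname{Var}X_{j,a,h}\Big)^{1/2}\le E_{j,a}+\sqrt{HE_{j,a}} .
$$
By the Cauchy--Schwarz inequality and (\ref{param}),
$$
\mathbb{E}\sum_{j,a}W_{j,a}\le\sum_{j=1}^k\Big(K+\sqrt{|\cA_j|HK}\Big)\le k(K+N/\lambda).
$$
Fix a schedule for which $\sum_{j,a} W_{j,a}\le k(K+N/\lambda)$. We can then reserve disjoint sets of pool wires,
with $W_{j,a}$ wires for each pair $(j,a)$. The circuit for the box has three steps.
\begin{enumerate}
\item Add $a(x_j)$ to every wire reserved for $(j,a)$. To do this, for each $j$ and each $\xi\in I_j$,
add $\ind(x_j=\xi)$ to all wires reserved for pairs $(j,a)$ with $a(\xi)=1$.
By Observation \ref{basic}, this takes $O(m\lambda)$ rounds.
\item At each time $h$, apply for each $i$ one gate with target $t_i$. If the scheduled product is $a_1\cdots a_k$,
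then the $j$th control is a wire reserved for $(j,a_j)$. As $X_{j,a,h}\le W_{j,a}$, the $K$ gates at time $h$ can be
given disjoint controls. So this step takes $H$ rounds.
\item Repeat Step 1, which restores the pool.
\end{enumerate}
Since $m\lambda\le m^k/\lambda^2$, the number of rounds for all the boxes together is
$$(2^\rho/m)^k\,(H+O(m\lambda))\le(1+O(\eps))\frac{2^{k\rho}}{k\lambda}.$$
If the pool is initially zero, these circuits add $f_i(x)$ to $t_i$. This proves the lemma for a clean layout.

Assume the layout is dirty. A gate of Step 2 now adds
$$\prod_{j=1}^k\big(\alpha_j+a_j(x_j)\big)$$
to its target, where $\alpha_1,\dots,\alpha_k$ are the initial values of its controls. Expand this product.
Apart from the desired term $\prod_j a_j(x_j)$, each term is a product of at most $k$ initial pool values and a
function of at most $k-1$ of the groups $x_1,\dots,x_k$. Therefore the total error on $t_i$, over all gates and all
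boxes, is a sum of distinct multilinear monomials, each of which contains at most $k$ pool variables and omits some
group $x_j$ entirely. There are at most $kN^k2^{(k-1)\rho}$ such monomials.

After the last box, the pool and the address hold their initial values. So we can remove the errors one monomial at a
time, by Observation \ref{basic}(a). As $2^\rho\ge N^{k+2}$, the number of gates needed for all the store wires is
$$O\big(\lambda N^{k+1}2^{(k-1)\rho}\big)=O\big(\lambda2^{k\rho}/N\big).$$
This is absorbed by the error term, even with one round for each gate.
\end{proof}

Let
$$\Phi(r)=\frac{(k+1)2^r}{kN\lambda}.$$

\begin{lem}\label{lookup}
In either kind of layout, any Boolean function $f(x,z)$ of the $r$ address bits can be added to $y$ in at most
$(1+O(\eps))\Phi(r)$ rounds.
\end{lem}

\begin{proof}
Read $z$ as an integer, and cut its range into $B=\lceil 2^{r-k\rho}/K\rceil$ intervals of at most $K$ values.
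For one such interval $J=\{z_1<z_2<\cdots\}$, let $R_J$ be the operation that adds
$\sum_i\ind(z=z_i)\,t_i$ to $y$. We first show that $R_J$ takes $O(\lambda^3)$ rounds.

The interval $J$ is a disjoint union of at most $2r$ dyadic intervals. In each of these, the leading bits of $z$ are
prescribed and the last $h$ bits are free, for some $h\le\lambda$. Index the corresponding $2^h$ store wires by the
free bits, and call all of them active. For each free bit $b$ in turn, pair the active wires as $(t,t')$, where the
indices of $t$ and $t'$ differ only in this bit, which is $0$ for $t$. Give each pair its own pool wire $a$, and apply
to all pairs in parallel
$$
t'\leftarrow t'+t,\qquad t\leftarrow t+at',\qquad a\leftarrow a+b,\qquad t\leftarrow t+at'.
$$
Whatever $a$ held, $t$ now holds its old value if $b=0$, and the old value of $t'$ if $b=1$.
Only $t$ stays active. By Observation \ref{basic}(b), this takes $O(\lambda)$ rounds.
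After $h$ such stages, the last active wire holds the store value selected by the free bits.
Add to $y$ the product of this wire and the literals that test the leading bits, and then undo the $h$ stages.
Each dyadic interval takes $O(\lambda^2)$ rounds, so $R_J$ takes $O(\lambda^3)$ rounds.

Let $T_J$ be the circuit from Lemma \ref{table} that adds $f(x,z_i)$ to $t_i$ for each $z_i\in J$.
Whatever the store holds, the sequence $R_J,T_J,R_J$ changes $y$ by $\ind(z\in J)f(x,z)$, and it restores the pool.
Run this sequence for every $J$, without restoring the store in between. Then $y$ has changed by $f(x,z)$,
and each $t_i$ has changed by a function of $x$ alone. One more application of Lemma \ref{table} restores the store.

The number of rounds is at most
$$(B+1)(1+O(\eps))\frac{2^{k\rho}}{k\lambda}+O(B\lambda^3).$$
Since $2^{k\rho}\ge m^2\ge\lambda^6$, the last term is absorbed by the error term.
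Since $2^{r-k\rho}\ge\lambda N$, we have $B+1\le(1+O(1/\lambda))(k+1)2^{r-k\rho}/N$. The lemma follows.
\end{proof}

\section{The size and depth of reversible circuits}

A {\em switch} with target $i$ is a permutation of $\{0,1\}^n$ that adds to the $i$th bit a Boolean function $f$ of
the other $n-1$ bits. It is a product of $|f^{-1}(1)|$ disjoint transpositions. The parity of $|f^{-1}(1)|$ is the
coefficient of the monomial of degree $n-1$ in the multilinear polynomial of $f$. So the switch is even if and only
if $\deg f\le n-2$.

We use the Bene\v{s} decomposition \cite{Ben}, which was applied to reversible circuits in \cite{DV}:
{\em every permutation of $\{0,1\}^n$ is a product of $2n-1$ switches, with targets $1,2,\dots,n,\dots,2,1$ in this order.}

\begin{theorem}\label{main}
Assume $n\le N\le 2^n/n^{3k+2}$. Let $\pi$ be a permutation of $\{0,1\}^n$, which is even if $N=n$.
Then $\pi$ is computed by a circuit on $N$ wires with at most
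$$(1+O(\eps))\,\frac{k+1}{k}\cdot\frac{n2^n}{N\lambda}$$
rounds.
\end{theorem}

\begin{proof}
The main step is to compute one switch.

\begin{claim}\label{switch}
Every switch, assumed even if $N=n$, is computed in at most $(1+O(\eps))\Phi(n-1)$ rounds.
\end{claim}

\begin{proof}
Let the switch add $f$ to the wire $y$. Whether $N=n$ or $N>n$, we have $\deg f\le N-2$. Put
$$r=k\lceil(k+2)\lambda\rceil+\lceil2\lambda\rceil .$$
This is a valid address length for a dirty layout, and $r+3\lambda\le(k+2)^2\lambda$.

Assume first that $n-1<r+3\lambda$. As $\lambda\le n$,
$$m^k\lambda N\le 2^k\lambda^{3k+1}N\le 2^{n+k}/n\le 2^{n-1}.$$
So there is a clean layout whose address consists of all $n-1$ variables of $f$, and whose output is $y$.
Its store and its pool are ancillas, and Lemma \ref{lookup} proves the claim.

Assume now that $n-1\ge r+3\lambda$. Write the variables of $f$ as $(w,d)$, where $w$ has $r$ bits and
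$d=(d_1,\dots,d_g)$, with $g=n-1-r\ge3\lambda$. We refer to the wire that initially holds $d_j$ as wire $j$.
By a {\em lookup} we mean adding a function of $w$ to some wire $j$. By Lemma \ref{lookup}, applied to a dirty layout
with address $w$ and output $j$, a lookup takes at most $(1+O(\eps))\Phi(r)$ rounds. It borrows all the other wires,
including $y$, and restores them.

For $T\subseteq[g]$, put $d_T=\prod_{j\in T}d_j$. We maintain the following invariant. The wires of $w$ and the
ancillas hold their initial values, wire $j$ holds $d_j+F_j(w)$, and the output wire holds
$$y+f(w,d)+\sum_{T\subseteq[g]}c_T(w)\,d_T,$$
for some Boolean functions $F_j$ and $c_T$. Initially every $F_j$ is zero, and the $c_T$ are the coefficients of
$f$ as a polynomial in $d$. We make the $c_T$ zero one by one, in an order in which $|T|$ does not increase.

For $T=[g]$, the function $c_T(w)d_T$ is a sum of at most $2^r$ monomials of $f$.
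Each has degree at most $N-2$. So we can add this function to the output with $O(N2^r)$ gates, by
Observation \ref{basic}(a).

For $T\ne[g]$, choose $j\in[g]\setminus T$, and let $c_T$ be the current coefficient. Perform three operations:
add to the output the product of the wires in $T\cup\{j\}$; add $c_T(w)$ to wire $j$ by a lookup;
add to the output the product of the wires in $T\cup\{j\}$ again. This replaces $F_j$ by $F_j+c_T$, and we do not undo
that change. The output changes by
$$c_T(w)\prod_{i\in T}\big(d_i+F_i(w)\big).$$
This is $c_T(w)d_T$ plus terms of the form $c(w)d_{T'}$ with $T'\subsetneq T$. So the coefficient of $d_T$ becomes zero,
and the only other coefficients affected are ones that have not yet been treated.

When all the $c_T$ are zero, $g$ further lookups remove $F_1,\dots,F_g$. The total number of rounds is at most
$$(2^g+g)(1+O(\eps))\Phi(r)+O(N2^r+N2^g).$$
Here $2^g\Phi(r)=\Phi(n-1)$. Both $2^r$ and $2^g$ are at least $N^3$, so $g/2^g=O(\eps)$ and
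$$N2^r+N2^g\le 2^n/N^2=O(\eps\,\Phi(n-1)).$$
This proves the claim.
\end{proof}

Let $\pi=\sigma_1\cdots\sigma_{2n-1}$ be a Bene\v{s} decomposition. If $N>n$, then Claim \ref{switch} applies to every
$\sigma_i$, and the theorem follows because
$$(2n-1)\Phi(n-1)\le\frac{k+1}{k}\cdot\frac{n2^n}{N\lambda}.$$

Assume $N=n$. We need to make the switches even. Let $\tau_a$ be the odd switch that adds to bit $a$ the product of
all the other bits. For $i=1,\dots,2n-2$ in turn, if the current $\sigma_i$ is odd, rewrite
$$\sigma_i\sigma_{i+1}=(\sigma_i\tau_a)(\tau_a\tau_b)(\tau_b\sigma_{i+1}),$$
where $a\ne b$ are the targets of $\sigma_i$ and $\sigma_{i+1}$. The first and third factors are switches with targets
$a$ and $b$, and they become the new $\sigma_i$ and $\sigma_{i+1}$. At the end, the first $2n-2$ switches and all the
inserted factors $\tau_a\tau_b$ are even. As $\pi$ is even, so is the last switch.

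It remains to compute $\tau_a\tau_b$. Split the other $n-2$ bits into two nonempty sets, with products $P$ and $Q$.
Let $u$ add $P$ times bit $b$ to bit $a$, and let $v$ add $Q$ times bit $a$ to bit $b$.
Each has at most $n-2$ controls, so each takes $O(n)$ gates. Fix the values of the other $n-2$ bits.
If $PQ=0$, then at least one of the involutions $u,v$ acts trivially, so $(vu)^2$ acts trivially, as does $\tau_a\tau_b$.
If $PQ=1$, then $u$ and $v$ act as $\tau_a$ and $\tau_b$, and $uv$ has order $3$, so $(vu)^2=(uv)^{-2}=uv$.
Hence $\tau_a\tau_b=(vu)^2$. All the inserted factors together take $O(n^2)$ rounds, which is absorbed by the error term.
\end{proof}

The lower bounds hold for a larger class of circuits. A {\em general gate} applies an arbitrary permutation of
$\{0,1\}^j$, called its {\em type}, to an ordered list of $j$ wires, where $1\le j\le k+1$.
Let $\gamma=O(1)$ be the number of types. We now allow any $N=n+q\ge n$, and put
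$$\mu=\min\{\lambda,n\}.$$

\begin{lem}\label{count}
Consider circuits of general gates with $q$ ancillas.
\begin{enumerate}
\item[(a)] For an integer $L$ with $n\le L\le n2^n$, the circuits of size at most $L$ compute at most
$2^{(k\mu+O(\log\mu))L}$ permutations of $\{0,1\}^n$.
\item[(b)] The circuits of depth at most $D$ compute at most $2^{(k\lambda/(k+1)+O(1))ND}$ permutations of $\{0,1\}^n$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By adding identity gates, we may assume that there are exactly $L$ gates. They touch at most $(k+1)L$ ancillas,
so we may also assume that the number of wires is $N'=\min\{N,n+(k+1)L\}$. Note that $N'\le(k+2)L$.

Consider a sequence of $\ell$ gates, where $N'/(k+2)\le\ell\le2N'$. Name the gates $1,\dots,\ell$ in any of the $\ell!$
possible ways. For each name, record the type of the gate and the source of each of its inputs. A source is one of
the $N'$ inputs of the sequence, or one of at most $(k+1)\ell$ outputs of named gates. By following each wire from
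its input, we recover from the record the ordered list of named gates on that wire, and the position of the wire in
each of them. Thus the record determines the permutation of $\{0,1\}^{N'}$ performed by the sequence, and different
namings give different records. So the number of such permutations is at most
$$\frac{\big(\gamma(N'+(k+1)\ell)^{k+1}\big)^\ell}{\ell!}\le \big(C(N')^k\big)^\ell,$$
where $C$ depends only on $k$, and we used $\ell!\ge(\ell/e)^\ell$.

If $L\le2N'$, this applies to the whole circuit. Otherwise, fix a way of cutting $L$ gates into consecutive pieces with
lengths between $N'$ and $2N'$, and multiply the bounds. In both cases there are at most $(C(N')^k)^L$ permutations.
Finally $N'\le\min\{N,(k+2)n2^n\}$, so $\log N'\le\mu+O(\log\mu)$.

(b) Put an identity gate on each idle wire of a layer. The layer then has $b$ gates, where $N/(k+1)\le b\le N$.
Listing these gates in any of the $b!$ orders gives a sequence of $b$ types and an ordering of the $N$ wires.
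These lists are distinct, and each determines the layer. So the number of layers is at most
$$\sum_b\frac{\gamma^bN!}{b!}\le N\gamma^NN^{kN/(k+1)}.$$
Raising this to the power $D$ proves (b).
\end{proof}

\begin{cor}\label{cor}
For every fixed $k\ge2$, uniformly for all $q\ge0$,
$$L_k(n,q)=\Big(1+O\Big(\frac{\log\mu}{\mu}\Big)\Big)\frac{n2^n}{k\mu}.$$
If $N=n+q\le2^n/n^{3k+2}$, then also
$$D_k(n,q)=\Big(1+O\Big(\frac{\log\log N}{\log N}\Big)\Big)\frac{k+1}{k}\cdot\frac{n2^n}{N\log N},$$
and both upper bounds are attained by the same circuit. The lower bounds hold for almost all permutations and for
almost all even permutations, even if general gates are allowed.
\end{cor}

\begin{proof}
If $N\le2^n/n^{3k+2}$, then $\mu=\lambda$. Both upper bounds follow from Theorem \ref{main}, since a round has at most
$N/(k+1)$ gates. If $N$ is larger, use only $\lfloor2^n/n^{3k+2}\rfloor$ wires. Both $\mu$ and the logarithm of this
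number are $n-O(\log n)$, which gives the upper bound on the size.

For the lower bounds, let $\delta=(\log\mu)/\mu$, and let $C'$ be a large constant. By Lemma \ref{count}(a),
the circuits of size at most $(1-C'\delta)n2^n/(k\mu)$ compute at most $2^{(1-\delta)n2^n}$ permutations.
In the stated range of $N$, Lemma \ref{count}(b) gives the same bound for the circuits of depth at most
$(1-C'\delta)(k+1)n2^n/(kN\lambda)$. The number of even permutations is $(2^n)!/2\ge2^{(n-2)2^n}$.
Since $\log n\le\mu\le n$, we have $\delta n\ge\log n$. So these circuits compute a vanishing fraction of the
even permutations, and of all permutations.
\end{proof}

\section{Some questions and discussions}

Claim \ref{switch} also settles the corresponding problem for Boolean oracles. There are $2^{2^{n-1}-1}$ even switches
with a given target. So by Lemma \ref{count}, and with the same treatment of large $N$ as in Corollary \ref{cor},
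the worst-case size of a switch (an even one if $q=0$) is $(1+o(1))2^{n-1}/(k\mu)$.
In particular, with a single ancilla, the oracle $(x,y)\mapsto(x,y+f(x))$ of a function of $n$ variables has
worst-case size $(\frac12+o(1))2^n/\log n$ in NOT, CNOT and Toffoli gates.
If $q>n$, one can use $n$ oracles to write an arbitrary map $\{0,1\}^n\to\{0,1\}^n$ onto $n$ of the ancillas.
So the upper bound on the size in Corollary \ref{cor} then holds for non-bijective maps too.
With $2^{n-o(n)}$ ancillas and $k=2$, it is $(\frac12+o(1))2^n$, which is half of the bound in \cite{Zak3}.

Our results are asymptotic, and the parameters in Section 2 require $N$ to be very large.
The main loss comes from taking $s$ smaller than $\log N$ by a multiple of $\log\log N$.

\begin{question}
What is the second-order term of $L_2(n,0)$? Is the relative error in Corollary \ref{cor} really of order
$\log\log n/\log n$?
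\end{question}

Our formula for the depth covers circuits with up to $2^n/n^{3k+2}$ wires. With about $2^n$ ancillas and garbage
outputs allowed, depth $(3+o(1))n$ is possible \cite{Zak3}.

\begin{question}
What are the asymptotics of $D_2(n,q)$ when the number of ancillas is unlimited?
\end{question}

The proof of Theorem \ref{main} uses the initial values of the ancillas only in the first case of Claim \ref{switch}.
So if $\log N\le(n-1)/(k+2)^2$, the ancillas may start with arbitrary values, and they are returned unchanged.

\begin{question}
Does the formula for $L_k(n,q)$ remain true for all $q$ when the ancillas have arbitrary initial values?
\end{question}

By Corollary \ref{cor}, allowing all reversible gates on three wires gives no asymptotic advantage over NOT, CNOT and
Toffoli gates. Our construction relies on the fact that a Toffoli gate adds a product to its target.
Lupanov's theorem, in contrast, covers every finite complete basis.

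\begin{question}
What is the asymptotic constant for an arbitrary finite universal set of reversible gates?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bar} A. Barenco, C. H. Bennett, R. Cleve, D. P. DiVincenzo, N. Margolus, P. Shor, T. Sleator, J. Smolin and
H. Weinfurter, Elementary gates for quantum computation, Phys. Rev. A 52 (1995), 3457--3467.

\bibitem{Ben} V. E. Bene\v{s}, {\em Mathematical Theory of Connecting Networks and Telephone Traffic},
Academic Press, 1965.

\bibitem{Chr} D. Christofides, The asymptotic complexity of matrix reduction over finite fields, preprint, 2014.

\bibitem{DV} A. De Vos and Y. Van Rentergem, Young subgroups for reversible computers,
Adv. Math. Commun. 2 (2008), 183--200.

\bibitem{LKS} G. H. Low, V. Kliuchnikov and L. Schaeffer, Trading T gates for dirty qubits in state preparation and
unitary synthesis, Quantum 8 (2024), 1375.

\bibitem{Lup} O. B. Lupanov, A method of circuit synthesis, Izv. Vyssh. Uchebn. Zaved. Radiofizika 1 (1958), 120--140.

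\bibitem{Mas} D. Maslov, Optimal and asymptotically optimal NCT reversible circuits by the gate types,
arXiv:1602.02627.

\bibitem{NZ} J. Nie and W. Zi, Nearly optimal quantum circuits for Boolean oracles, arXiv:2607.28402.

\bibitem{SPMH} V. V. Shende, A. K. Prasad, I. L. Markov and J. P. Hayes, Synthesis of reversible logic circuits,
IEEE Trans. Comput.-Aided Des. Integr. Circuits Syst. 22 (2003), 710--722.

\bibitem{WL} X. Wu and L. Li, Asymptotically optimal synthesis of reversible circuits, arXiv:2302.06074.

\bibitem{Zak1} D. V. Zakablukov, On asymptotic gate complexity and depth of reversible circuits without additional
memory, arXiv:1504.06876.

\bibitem{Zak2} D. V. Zakablukov, On gate complexity of reversible circuits consisting of NOT, CNOT and 2-CNOT gates,
arXiv:1412.2662.

\bibitem{Zak3} D. V. Zakablukov, On asymptotic gate complexity and depth of reversible circuits with additional memory,
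arXiv:1505.02372.

\bibitem{Zak4} D. V. Zakablukov, General upper bounds for gate complexity and depth of reversible circuits consisting of
NOT, CNOT and 2-CNOT gates, arXiv:1702.08045.

\bibitem{Zhu} X. Zhu, The Z-cubes: a hypercube variant with small diameter, arXiv:1509.06884.

\end{thebibliography}

\end{document}
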